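\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ot}{\otimes}

\title{Lifting stable equivalences of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

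\begin{document}

\begin{abstract}
Let $C\neq k$ be a local complete intersection, or the group algebra of a finite $p$-group or finite unipotent group scheme. In the absence of semisimple blocks, we prove that every stable equivalence of Morita type between $A\ot C$ and another algebra lifts to a derived equivalence. For these $C$, and for all non-self-injective $C$, we determine the self-injective algebras $A$, $B$ for which $A\ot C$ and $B\ot C$ are stably equivalent of Morita type. We disprove the lifting statement for general self-injective factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and write $\ot$ for $\ot_k$. Algebras and (left) modules are finite dimensional. For an algebra $A$, we denote by $\stmod A$ the stable category modulo projective modules and by $D^b(A)$ the bounded derived category. A \emph{stable equivalence} is a $k$-linear equivalence of stable categories. Those which occur in practice usually belong to the following class.

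\begin{Def}[\cite{Broue}]
A stable equivalence of Morita type between $A$ and $B$ is one given by bimodules ${}_AM_B$ and ${}_BN_A$, projective on either side, such that the bimodules $M\ot_BN$ and $N\ot_AM$ are the direct sum of a projective bimodule with $A$ and with $B$, respectively.
\end{Def}

If $A$ is self-injective, then $\stmod A$ is the quotient of $D^b(A)$ by the perfect complexes \cite{Ri89}, and a standard derived equivalence between self-injective algebras induces a stable equivalence of Morita type \cite{Ri91}. We say that a stable equivalence \emph{lifts to a derived equivalence} if it is induced by one. For general algebras we use this phrase in the sense of Hu and Xi \cite[Section 2.2]{HX}; it always implies that the algebras are derived equivalent. Derived equivalences can be tensored with each other \cite{Ri91}, and this led Rickard to the following question.

\begin{Ques}[\cite{Ri98}]\label{question}
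Suppose that $A$, $B$, $C$, $D$ are indecomposable non-semisimple self-injective algebras, and that there are stable equivalences of Morita type between $A$ and $B$ and between $C$ and $D$. Is there one between $A\ot C$ and $B\ot D$?
\end{Ques}

The analogous question for trivial extensions was asked in \cite{KLZ}. Liu, Zhou and Zimmermann \cite{LZZ} gave negative answers to both when non-self-injective algebras are allowed. For the algebra $C$ of triangular $2\times2$ matrices they proved that a stable equivalence between $A\ot C$ and $B\ot C$ forces $A$ and $B$ to be Morita equivalent. Bouc and Zimmermann \cite{BZ} then found symmetric counterexamples to Question \ref{question}, with $C=D=k[x]/(x^p)$ in characteristic $p$, by computing the centres of certain blocks.

In the present paper we ask when exactly the tensor products are stably equivalent. We consider the following two classes of local self-injective algebras $C\neq k$:
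\begin{itemize}
\item[(CI)] the finite dimensional complete intersections $k[[x_1,\dots,x_r]]/(f_1,\dots,f_r)$, in any characteristic;
\item[(U)] the local cocommutative Hopf algebras, that is, the group algebras of finite unipotent group schemes. In characteristic $p$ these include the group algebras of all non-trivial finite $p$-groups.
\end{itemize}

\begin{Thm}\label{answer}
Let $A$ and $B$ be self-injective algebras without semisimple blocks.
\begin{enumerate}
\item Let $C$ be any algebra which is not self-injective. Then $A\ot C$ and $B\ot C$ are stably equivalent if and only if $A$ and $B$ are Morita equivalent.
\item Let $C$ be in {\rm(CI)} or {\rm(U)}. Then $A\ot C$ and $B\ot C$ are stably equivalent of Morita type if and only if $A$ and $B$ are derived equivalent.
\end{enumerate}
\end{Thm}

Part (1) extends \cite[Proposition 2.1]{LZZ} as far as possible in $C$: derived equivalent $A$ and $B$ show that it fails for every self-injective $C$. Part (2) is a consequence of our main result, in which $A$ need not be self-injective and the second algebra is not assumed to be a tensor product.

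\begin{Thm}\label{main}
Let $C$ be in {\rm(CI)} or {\rm(U)}, and let $A$ and $\Gamma$ be algebras without semisimple blocks. Then every stable equivalence of Morita type between $\Gamma$ and $A\ot C$ lifts to a derived equivalence. If there is one, then $\Gamma\cong B\ot C$ for an algebra $B$ which is derived equivalent to $A$.
\end{Thm}

Lifting theorems are known under finiteness conditions on the representation type (\cite{As}, \cite{HX}). No such condition is imposed here.

For self-injective $A$ we prove more. Let $\Lambda$ be self-injective. A \emph{stable brick} is a $\Lambda$-module $X$ with $\sEnd_\Lambda(X)=k$. A \emph{simple-minded system} \cite{KL} is a finite set of stable bricks, with no non-zero stable maps between distinct members, which generates $\stmod\Lambda$ under extensions and direct summands. For $Y\in D^b(A)$ and a local algebra $C$, let $Y\ot k$ be the complex of $A\ot C$-modules obtained by letting the radical of $C$ act as zero.

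\begin{Thm}\label{sms}
Let $C$ be in {\rm(CI)} or {\rm(U)}, and let $A$ be self-injective without semisimple blocks. For a basic tilting complex $T$ over $A$, let $Y_1,\dots,Y_n\in D^b(A)$ correspond to the simple $\End(T)^{op}$-modules. Then $T\mapsto\{Y_1\ot k,\dots,Y_n\ot k\}$ is a bijection, up to isomorphism, from the basic tilting complexes over $A$ to the simple-minded systems in $\stmod(A\ot C)$.
\end{Thm}

One would like Theorem \ref{main} to hold for all tensor products of two self-injective algebras without semisimple blocks. This is false, even if one factor is local.

\begin{Thm}\label{counter}
In every characteristic, there are indecomposable self-injective algebras $A$ and $C$ of dimensions $4$ and $6$, both non-semisimple and with $C$ local, such that $A\ot C$ has a stable self-equivalence of Morita type which does not lift to a derived equivalence.
\end{Thm}

The positive results rest on a classification of stable bricks over $A\ot C$, carried out in Sections 2--4. Its models are the theorems of Dade \cite{Dade}, Carlson \cite{Ca} and Carlson--Th\'evenaz \cite{CT} on endotrivial modules, although we do not use them. Theorems \ref{sms} and \ref{main} are proved in Section 5, Theorem \ref{answer} and its application to trivial extensions in Section 6, and Theorem \ref{counter} in Section 7. Remark \ref{open} states what we leave undecided.

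\section{Tensor products with local algebras}

In this section, $C$ is a local algebra and $\Lambda=A\ot C$. We study the objects $Y\ot k$. Morphisms in derived, homotopy and stable categories are denoted by $\Hom$, $\Hom_K$ and $\sHom$. We write $(-)^*$ for the $k$-dual and $\nu$ for the Nakayama functor.

We shall use the following observation twice.
\begin{itemize}
\item[$(\dagger)$] If the image $\bar C$ of an algebra homomorphism $C\to R$ has centralizer $k$, then $R=k$.
\end{itemize}
Indeed, if $\bar C$ had a non-zero radical, its last non-zero power would be central in $\bar C$. So $\bar C=k$, and its centralizer is $R$.

\begin{Lem}\label{derivedbrick}
Let $W\in D^b(\Lambda)$ satisfy $\End(W)=k$ and $\Hom(W,W[m])=0$ for $m<0$. Then $W\cong Y\ot k$, where $Y$ is the restriction of $W$ to $A$.
\end{Lem}

\begin{proof}
For $W'\in D^b(\Lambda)$, the complex of $C$-bimodules $\RHom_A(W,W')$ is bounded below, and
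$$\RHom_\Lambda(W,W')\cong\RHom_{C\ot C^{op}}(C,\RHom_A(W,W')).$$
Suppose that the lowest non-zero cohomology $H$ of $\RHom_A(W,W')$ is in degree $m$. Then $\Hom_\Lambda(W,W'[m])=\{h\in H\mid ch=hc\text{ for all }c\in C\}$. This space contains the socle of the bimodule $H$, so it is non-zero. For $W'=W$ we obtain $m=0$, and then $\End_A(Y)=k$ by $(\dagger)$. For $W'=Y\ot k$ we therefore have $m=0$ and $H=k$. So the identity of $Y$ is the restriction of a morphism $W\to Y\ot k$, which must be an isomorphism.
\end{proof}

Recall that $Y_1,\dots,Y_n\in D^b(A)$ form a \emph{simple-minded collection} if they generate $D^b(A)$ as a thick subcategory, $\dim\Hom(Y_i,Y_j)=\delta_{ij}$, and $\Hom(Y_i,Y_j[m])=0$ for $m<0$. A \emph{silting complex} is a perfect complex $T$ which generates the perfect complexes and has $\Hom(T,T[m])=0$ for $m>0$. By \cite[Theorem 6.1]{KY}, simple-minded collections are in bijection with basic silting complexes $T=\bigoplus_{i=1}^n T_i$, the bijection being characterized by $\dim\Hom(T_i,Y_j[m])=\delta_{ij}\delta_{m0}$. The $Y_i$ are the simple objects in the heart, a length category, of the bounded $t$-structure
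\begin{equation}\label{tstr}
\begin{aligned}
\cD^{\le0}&=\{Y\mid\Hom(T,Y[m])=0\text{ for }m>0\},\\
\cD^{\ge0}&=\{Y\mid\Hom(T,Y[m])=0\text{ for }m<0\}.
\end{aligned}
\end{equation}

\begin{Lem}\label{derivedclass}
If $\Gamma$ is derived equivalent to $\Lambda$, then $\Gamma\cong B\ot C$ for an algebra $B$ derived equivalent to $A$.
\end{Lem}

\begin{proof}
By Lemma \ref{derivedbrick}, the simple $\Gamma$-modules correspond to objects $Y_i\ot k$. Since restriction to $A$ is left inverse to $-\ot k$, the $Y_i$ form a simple-minded collection. Let $T$ be its silting complex. By adjunction, $T\ot C$ is the silting complex of the collection $\{Y_i\ot k\}$. Hence $\Gamma$ corresponds to $T'\ot C$ for some $T'$ with $\mathrm{add}\,T'=\mathrm{add}\,T$. It follows that $T'$ is a tilting complex and that $\Gamma\cong\End(T')^{op}\ot C$.
\end{proof}

Over a self-injective algebra, we regard bounded complexes as objects of the stable category. Let $P\to W\to I$ be a projective and an injective resolution of such a complex. The cone of $P\to I$ is, up to shift, a complete resolution of $W$, and it computes stable morphisms (see \cite{Bu}). So for each bounded complex $W'$ there is an exact sequence
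\begin{multline}\label{les}
\Hom_K(I,W')\to\Hom_K(P,W')\to\sHom(W,W')\\
\to\Hom_K(I,W'[1])\to\Hom_K(P,W'[1]).
\end{multline}
Here $\Hom_K(P,W')=\Hom(W,W')$ and $\Hom_K(I,W'[1])\cong\Hom(W',\nu W[-1])^*$.

\begin{Lem}\label{formula}
Let $A$ and $C\ne k$ be self-injective, and let $Y,Y'\in D^b(A)$. Put $b_q=\dim\mathrm{Ext}^q_C(k,k)$, so that $b_0=1$ and $b_q\geq1$ for all $q\ge0$.
\begin{enumerate}
\item The dimension of $\sHom_\Lambda(Y\ot k,Y'\ot k)$ is
$$\sum_{q\ge0}b_q\big(\dim\Hom(Y,Y'[-q])+\dim\Hom(Y',\nu Y[-1-q])\big).$$
\item $Y\ot k$ is a stable brick if and only if $\End(Y)=k$ and $\Hom(Y,Y[m])=0=\Hom(Y,\nu Y[m])$ for $m<0$. This condition does not depend on $C$.
\item If $Y\ot k$ and $Y'\ot k$ are isomorphic stable bricks and $Y$ is not perfect, then $Y\cong Y'$ in $D^b(A)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose resolutions $P\to Y\to I$ over $A$ and minimal resolutions $P_C\to k\to I_C$ over $C$. Apply \eqref{les} to $P\ot P_C\to Y\ot k\to I\ot I_C$ and $W'=Y'\ot k$. The map $P_C\to I_C$ has image in the radical, so the first and last maps in \eqref{les} vanish. Now (1) follows from the K\"unneth formula, and (2) follows from (1).

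Let $f\in\sHom_\Lambda(Y\ot k,Y'\ot k)$. Its restriction $f|_A$ corresponds by adjunction to $f\rho$, where $\rho:Y\ot C\to Y\ot k$ is the projection. On injective resolutions, $\rho$ induces a map $I\ot C\to I\ot I_C$ with image in $I\ot\mathrm{rad}\,I_C$. By the naturality of \eqref{les}, $f\rho$ comes from the derived category. Thus $f|_A$ is the image of a morphism $Y\to Y'$ in $D^b(A)$. In the situation of (3), apply this to an isomorphism and its inverse. We get morphisms $Y\to Y'\to Y$ with non-zero composite. They are isomorphisms, since $\End(Y)=\End(Y')=k$.
\end{proof}

\begin{Def}
A local self-injective algebra $C\neq k$ has property {\rm(B)} if, for every self-injective algebra $A$, each stable brick over $A\ot C$ which is not projective over $A$ is isomorphic in $\stmod(A\ot C)$ to $Y\ot k$ for some $Y\in D^b(A)$.
\end{Def}

\section{Complete intersections}

In this section, we prove that all algebras in (CI) have property (B). The point is that stable bricks can be carried from one complete intersection to any other of the same embedding dimension. So we first treat one algebra in each embedding dimension. The use of a scaling automorphism to produce a grading is in the spirit of Rouquier \cite{Ro}.

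\begin{Lem}\label{squares}
For $r\ge1$, the algebra $k[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)$ has property {\rm(B)}.
\end{Lem}

\begin{proof}
Assume the case $r=1$ and apply it to $A'=A[x_1,\dots,x_{r-1}]/(x_1^2,\dots,x_{r-1}^2)$. A stable brick which is not projective over $A$ is not projective over $A'$, so it has the form $W\ot k$ with $W\in D^b(A')$. Lemmas \ref{formula}(2) and \ref{derivedbrick} then give the assertion.

So let $\Lambda=A[x]/(x^2)$, and let $X$ be an indecomposable stable brick which is not projective over $A$. The endomorphisms factoring through a projective $A$-module form a proper ideal $\cI$ of $\End_A(X)$. For $t\in k$, let $X_t$ be the module $X$ with $x$ acting as $tx$, and put
$$H_t=\{g\in\End_A(X)\mid gx=txg\},\qquad N_t=\{hx+txh\mid h\in\cI\}.$$
Then $H_t=\Hom_\Lambda(X,X_t)$, and $N_t$ is the subspace of maps factoring through a projective $\Lambda$-module. To see the latter, take a projective cover $P\to X$ over $A$. Such maps are those factoring through the induced surjection $P\ot k[x]/(x^2)\to X_t$, and the $\Lambda$-linear maps $X\to P\ot k[x]/(x^2)$ are $v\mapsto f(xv)\ot1+f(v)\ot x$ with $f\in\Hom_A(X,P)$.

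Clearly $x\in H_t$. We claim that $x\in N_t$ for all but finitely many $t$. By semicontinuity of ranks, almost all $t$ satisfy $\dim N_t\ge\dim N_1=\dim H_1-1$ and $\dim H_t\le\dim H_1$. If the generic dimension of $H_t$ is smaller than $\dim H_1$, then $H_t=N_t$ for almost all $t$. Otherwise the $H_t$ form a vector bundle near $t=1$. The identity extends to a local section, so $X_t\cong X$ for almost all $t$. For these $t$ every non-invertible element of $H_t$ lies in $N_t$. The claim follows.

If $x=hx+txh$ with $h\in\cI$, then $1-(1+t)h\in H_{-t}$. So $H_s$ meets $1+\cI$ for almost all $s$. Choose $s\in k^\times$ with $s^j\neq1$ for $1\le j\le\dim X$ such that there are $g\in H_s$ and $g'\in H_{1/s}$, both in $1+\cI$. The element $gg'$ of the local algebra $\End_\Lambda(X)$ is not nilpotent, so $g$ is invertible. The generalized eigenspaces $X(\lambda)$ of $g$ are $A$-submodules, and $xX(\lambda)\subseteq X(s\lambda)$. For $\lambda\ne1$, the element $g-1\in\cI$ is invertible on $X(\lambda)$, so $X(\lambda)$ is projective over $A$. In particular $X(1)\ne0$. Since $X$ is indecomposable, the eigenvalues form a single string under multiplication by $s$, and this string does not close up by the choice of $s$. Hence $X=\bigoplus_j X^j$ is a graded module for the grading of $\Lambda$ with $\deg A=0$ and $\deg x=1$, and $X^j$ is projective over $A$ for $j\ne0$.

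Now use \eqref{les} for graded modules. The $q$-th terms of the minimal projective and injective resolutions of $k$ over $k[x]/(x^2)$ are generated in degrees $q$ and $-1-q$. So only the zeroth term of the projective resolution has non-zero graded maps to $k$. It follows that $Y\mapsto Y\ot k$ is a fully faithful functor from $D^b(A)$ to the stable category of graded $\Lambda$-modules. Its essential image is thus a triangulated subcategory. It contains $X^0\ot k$. For $j\ne0$ it contains $X^j\ot k$ placed in degree $j$, which is $\Omega^j(X^j\ot k)$. These modules filter $X$, so $X$ lies in the image.
\end{proof}

For the general case we pass through an exterior algebra, as is done for other purposes in \cite{AI} and \cite{LP}. Let $C=k[[x_1,\dots,x_r]]/(f_1,\dots,f_r)$ be a minimal presentation, and write $f_j=\sum_{i,l}c_{jil}x_lx_i$. Let $K$ be the Koszul dg algebra over $C$, with exterior generators $e_1,\dots,e_r$ of degree $-1$ and $de_i=x_i$. Its cohomology is the exterior algebra on the classes of the cycles $z_j=\sum_{i,l}c_{jil}x_le_i$ (see \cite[Section 2.3]{BH}). So if $E$ is the exterior $k$-algebra on $\xi_1,\dots,\xi_r$ of degree $-1$ with zero differential, then $\xi_j\mapsto z_j$ is a quasi-isomorphism $E\to K$.

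Let $A$ be self-injective. Take the derived category of dg $A\ot E$-modules with finite dimensional total cohomology, divide by the perfect objects, and let $\cE$ be the idempotent completion of the quotient. This category depends only on $A$ and $r$. Restriction identifies the derived categories of $A\ot K$ and $A\ot E$. The functor $K\ot_C-$ and its right adjoint, restriction along $C\to K$, both preserve perfect objects. They therefore induce an adjoint pair
$$L:\stmod(A\ot C)\to\cE,\qquad R:\cE\to\stmod(A\ot C).$$
The functor $R$ does not change the underlying object of $\stmod A$. It sends $Y\ot k$, with $E$ acting through its augmentation, to $Y\ot k$.

Below, $J$ runs through the subsets of $\{1,\dots,r\}$.

\begin{Lem}\label{operators}
There are natural transformations $\partial_i:L\to L[1]$ whose restrictions to $A$ are the contractions $\partial/\partial e_i$ on $K\ot_C-$. Moreover, $LRW\cong\bigoplus_JW[|J|]$ for $W\in\cE$.
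\end{Lem}

\begin{proof}
Let $\widetilde K$ be obtained from $E\ot K$ by adjoining divided power variables $u_1,\dots,u_r$ of degree $-2$ with $du_j=\xi_j-z_j$. Taking $\xi_j-z_j$ as new exterior variables, we see that $K\subseteq\widetilde K$ is a homotopy equivalence of complexes of $C$-modules. It has an $E\ot C$-linear retraction, given by $\xi_j\mapsto z_j$ and $u_j^{(m)}\mapsto0$ for $m>0$. So $L\cong\widetilde K\ot_C-$.

Define a derivation $\partial_i$ of $\widetilde K$ of degree $1$, vanishing on $E\ot C$, by
$$\partial_i(e_l)=\delta_{il},\qquad\partial_i(u_j^{(m)})=w_{ji}u_j^{(m-1)},\quad\text{where }w_{ji}=\sum_lc_{jil}e_l.$$
Since $dw_{ji}=\partial_i(z_j)$, we have $d\partial_i+\partial_id=0$. Thus $\partial_i$ is a morphism $\widetilde K\to\widetilde K[1]$ of dg $E\ot C$-modules, and it restricts to $\partial/\partial e_i$ on $K$. This proves the first assertion.

Let $\partial_J$ be the composite of the $\partial_i$ with $i\in J$, in increasing order. Composing the $\partial_J$ with the counit gives a natural map $LRW\to\bigoplus_JW[|J|]$. For a dg $A\ot K$-module $W$, on underlying complexes, it sends $e_{J'}\ot w$ to the element with components $\pm e_{J'\setminus J}w$ for $J\subseteq J'$ and $0$ otherwise. This map is triangular with diagonal entries $\pm1$, hence bijective. By naturality, the isomorphism extends to $\cE$.
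\end{proof}

\begin{Lem}\label{descent}
If $X$ is a stable brick over $A\ot C$ which is not projective over $A$, then $X\cong RW$ for some $W\in\cE$.
\end{Lem}

\begin{proof}
Multiplication by $x_i$ is a nilpotent natural endomorphism of the identity functor of $\stmod(A\ot C)$. So it vanishes on every direct sum of shifts of $X$. The object $RLX=K\ot_CX$ is obtained from $X$ by taking the cones of $x_1,\dots,x_r$ in turn. By induction, $RLX\cong\bigoplus_JX[|J|]$, and the projection $\pi:RLX\to X[r]$ onto the coefficient of $e_1\cdots e_r$ has a section $\sigma$ in the stable category.

Let $\eta:LX[r]\to LX$ be adjoint to $\sigma$. Thus $\sigma=R\eta\circ\iota[r]$, where $\iota:X\to K\ot_CX$ is the inclusion. The map $\partial=\partial_{\{1,\dots,r\}}:LX\to LX[r]$ restricts over $A$ to $\pm\iota[r]\circ\pi$. So, for a suitable sign, $\phi=\pm\eta\partial$ restricts over $A$ to the idempotent $\sigma\pi$. The algebra $\End_\cE(LX)$ is finite dimensional by adjunction. Hence some polynomial in $\phi$ is an idempotent with the same restriction. Let $W$ be its image.

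As a summand of $RLX$, the object $RW$ is a direct sum of shifts of $X$. In $\stmod A$ it becomes isomorphic to $X[r]$, which is non-zero. Counting indecomposable summands in $\stmod A$ shows that $RW$ is a single shift of $X$. It remains to shift $W$.
\end{proof}

\begin{Prop}\label{ci}
Every algebra in {\rm(CI)} has property {\rm(B)}.
\end{Prop}

\begin{proof}
Let $X\cong RW$ be as in Lemma \ref{descent}. Put $C'=k[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)$, and let $L',R'$ be the adjoint pair between $\stmod(A\ot C')$ and the same category $\cE$. By Lemma \ref{operators}, there are isomorphisms of vector spaces
$$\sEnd(R'W)\cong\bigoplus_J\Hom_\cE(W[|J|],W)\cong\sEnd(RW)=k.$$
So $R'W$ is a stable brick, and it has the same restriction to $A$ as $X$. By Lemma \ref{squares}, $R'W\cong R'(Y\ot k)$ for some $Y\in D^b(A)$. Applying $L'$ shows that $W$ is a summand of $\bigoplus_J(Y\ot k)[|J|]$ in $\cE$. Applying $R$ shows the same for $X$ in $\stmod(A\ot C)$. There $Y\ot k$ is a stable brick by Lemma \ref{formula}(2), so $X\cong Y[m]\ot k$ for some $m$.
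\end{proof}

\section{Group algebras of $p$-groups}

In this section, $C=kG$ is the group algebra of a non-trivial finite unipotent group scheme, for example of a finite $p$-group. We need three known facts.
\begin{enumerate}
\item[(a)] $G$ is nilpotent, so its centre $Z$ is non-trivial.
\item[(b)] For a subgroup scheme $H$, the algebra $kG$ is free over $kH$. If $H\ne1$ is abelian, then $kH$ is a commutative local Hopf algebra, hence a truncated polynomial algebra \cite[14.4]{Wa}. In particular it is in (CI).
\item[(c)] A $kG$-module is projective if it is projective over every abelian subgroup scheme (\cite{Ch} for finite groups, \cite{FP} in general).
\end{enumerate}

\begin{Prop}\label{unipotent}
Every algebra in {\rm(U)} has property {\rm(B)}.
\end{Prop}

\begin{proof}
Let $A$ be self-injective and $\Lambda=A\ot C$. For $\Lambda$-modules $X$ and $X'$, the space $\Hom_A(X,X')$ is a $C$-module under conjugation. Its socle, that is, its space of invariants, is $\Hom_\Lambda(X,X')$. It is a free $C$-module if $X$ or $X'$ is projective over $\Lambda$. Let $\cI(X,X')$ be the submodule of maps factoring through a projective $A$-module, and let $\omega$ span the socle of $C$. If $\pi:P\to X'$ is a projective cover over $\Lambda$, then $\cI(X,X')=\pi\circ\Hom_A(X,P)$ and $\omega\Hom_A(X,P)=\Hom_\Lambda(X,P)$. Hence
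\begin{equation}\label{higman}
\sHom_\Lambda(X,X')=\Hom_\Lambda(X,X')/\omega\,\cI(X,X').
\end{equation}

Now let $X$ be a stable brick which is not projective over $A$, and put $\cI=\cI(X,X)$. Then $\End_\Lambda(X)=k\oplus\omega\cI$ and $1\notin\cI$, so the socle of $\cI$ is $\omega\cI$. As $\omega$ annihilates every module without free summands, $\cI$ is free. It is therefore a direct summand of $\End_A(X)$, and the invariants of $\sEnd_A(X)=\End_A(X)/\cI$ are the scalars. These invariants form the centralizer of the image of $C$. By $(\dagger)$, we get $\sEnd_A(X)=k$, that is,
$$\End_A(X)=k\oplus\cI\quad\text{with $\cI$ free over $kG$.}$$
By \eqref{higman} for $H$, it follows that $X$ is a stable brick over $A\ot kH$ for every subgroup scheme $H$.

Let $H\supseteq Z$ be abelian. By (b) and Proposition \ref{ci}, $X\cong Y_H\ot k$ in $\stmod(A\ot kH)$ for some $Y_H\in D^b(A)$, which is not perfect. Restricting to $Z$ and using Lemma \ref{formula}(3), we see that $Y_H\cong Y_Z$. Let $X'$ be a $\Lambda$-module isomorphic to $Y_Z\ot k$ in $\stmod\Lambda$. It is a stable brick by Lemma \ref{formula}(2), and it is stably isomorphic to $X$ over $A\ot kH$ for all abelian $H\supseteq Z$. Over each such $H$, the modules $\cI(X,X')$ and $\cI(X',X)$ therefore agree with $\cI$ up to free summands. Every abelian subgroup scheme lies in one of these $H$. So both modules are free over $kG$, by (c).

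Consequently the surjection of $C$-modules $\Hom_A(X,X')\to\sHom_A(X,X')\cong k$ splits, and likewise with $X$ and $X'$ exchanged. This gives $\Lambda$-linear maps $X\to X'\to X$ which are isomorphisms in $\stmod A$. Their composite is non-zero in $\sEnd_\Lambda(X)$. Since $X$ and $X'$ are stable bricks, they are stably isomorphic.
\end{proof}

\begin{Rem}
Take $A=kG'$ for another non-trivial finite unipotent group scheme $G'$. Proposition \ref{unipotent} and Lemmas \ref{formula}(2) and \ref{derivedbrick} show that every endotrivial module for $G'\times G$ is a Heller translate of $k$. For $p$-groups this is known from \cite{Dade} and \cite{CT}.
\end{Rem}

\section{Simple-minded systems}

In this section, we prove Theorems \ref{sms} and \ref{main}. The only assumption needed on $C$ is property (B). Put $\Lambda=A\ot C$.

\begin{proof}[Proof of Theorem \ref{sms}]
Let $T$ be a basic tilting complex. The algebra $B=\End(T)^{op}$ is self-injective (see \cite{RR}). Tensoring a two-sided tilting complex with $C$ gives a standard equivalence $D^b(B\ot C)\to D^b(\Lambda)$ which sends the simple modules to the $Y_i\ot k$. It induces a stable equivalence of Morita type \cite{Ri91}. So the $Y_i\ot k$ form a simple-minded system. Conversely, let $\cX$ be a simple-minded system.

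\smallskip
\emph{Step 1: no member of $\cX$ is projective over $A$.} Let $\cX_0$ be the set of members which are projective over $A$, and let $\cX_1$ be its complement. By (B), the members of $\cX_1$ have the form $Y\ot k$. Fix one of them and some $X\in\cX_0$, and consider the cohomological functors
$$V\mapsto\sHom_\Lambda(X,Y\ot V),\qquad V\mapsto\sHom_\Lambda(Y\ot V,X)$$
on $D^b(C)$. They vanish on all shifts of $C$, because $Y\ot C$ is both induced and coinduced from $A$. So they factor through $\stmod C$. They vanish on $k$ by orthogonality, hence on every $C$-module, hence on every shift of $k$.

Thus there are no non-zero morphisms in either direction between the thick subcategories generated by $\cX_0$ and by $\cX_1$. Every indecomposable object of $\stmod\Lambda$ therefore lies in one of them. A simple $\Lambda$-module is not projective over $A$, since $A$ has no semisimple blocks, so it lies in the second. Hence the second is all of $\stmod\Lambda$, and $\cX_0$ is empty.

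So $\cX=\{Y_1\ot k,\dots,Y_n\ot k\}$, and the $Y_i$ are unique by Lemma \ref{formula}(3). In particular, the map in the theorem is injective. Lemma \ref{formula}(1) gives $\dim\Hom(Y_i,Y_j)=\delta_{ij}$ and
\begin{equation}\label{vanishing}
\Hom(Y_i,Y_j[m])=0=\Hom(Y_i,\nu Y_j[m])\quad\text{for }m<0.
\end{equation}

\smallskip
\emph{Step 2: the $Y_i$ generate $D^b(A)$.} Let $\mathcal Q$ be the quotient of $D^b(A)$ by the thick subcategory which they generate. Let $P$ be a minimal free resolution of the right $C$-module $k$, and let $P_{[l,m]}$ be its part $P_m\to\dots\to P_l$. Consider the triangle functors
$$F_{l,m}=P_{[l,m]}\ot_C-:D^b(\Lambda)\to\mathcal Q\qquad(m\ge l+2).$$
The chain map $P_{[l,m]}\to P_{[l+1,m+1]}$ which is the identity on the common terms gives a natural transformation $F_{l,m}\to F_{l+1,m+1}$. This vanishes on $\Lambda$, because the two complexes have their homology in different degrees. It also vanishes on each $Y_i\ot k$, because the functors do.

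The objects $\Lambda$ and $Y_i\ot k$ generate $D^b(\Lambda)$. So for $Y\in D^b(A)$ there is some $m\ge2$ such that $Y\ot k$ is a summand of an iterated extension of $m$ shifts of these objects. By induction on the number of extensions, any composite of $m$ consecutive transformations as above vanishes on $Y\ot k$. But $F_{0,m}(Y\ot k)\to F_{m,2m}(Y\ot k)$ is the identity on a common summand $Y^{b_m}[m]$, since $P$ is minimal. Hence $Y=0$ in $\mathcal Q$.

\smallskip
\emph{Step 3: the silting complex is tilting.} The $Y_i$ now form a simple-minded collection. Let $T$ be its silting complex, with the $t$-structure \eqref{tstr}. By \eqref{vanishing}, $\nu Y_j\in\cD^{\ge0}$ for all $j$, so $\nu$ maps the heart into $\cD^{\ge0}$. Also $\nu T\in\cD^{\ge0}$, because $\Hom(T,\nu T[m])\cong\Hom(T,T[-m])^*$. Take the triangle $U\to T\to H\to U[1]$ with $U\in\cD^{\le-1}$ and $H$ in the heart. Then $\nu U$ is an extension of $\nu T$ by $\nu H[-1]$, so $\nu U\in\cD^{\ge0}$. By Lemma \ref{formula}(1), $\sHom(U\ot k,Y_i\ot k)=0$ for all $i$. Since $\cX$ generates under extensions and summands, $U\ot k=0$ in $\stmod\Lambda$. The same formula now gives $U=0$. So $T$ lies in the heart, which means that it is a tilting complex.
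\end{proof}

The non-projective simple modules of any algebra are sent to a simple-minded system by any stable equivalence \cite[Theorem 3.2]{KL}. So we obtain the Auslander--Reiten conjecture on simple modules for these tensor products.

\begin{Cor}
Let $A$ and $C$ be as in Theorem \ref{sms}. An algebra which is stably equivalent to $A\ot C$, not necessarily of Morita type, has the same number of non-projective simple modules as $A\ot C$.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{derivedclass}, only the lifting has to be proved. Let $F:\stmod\Gamma\to\stmod\Lambda$ be given by bimodules $M$ and $N$, which we take without projective summands.

Suppose first that $A$ is self-injective. A short exact sequence of $\Gamma$-modules beginning with $\Gamma$ splits after applying $M\ot_\Gamma-$, and it is a summand of its image under $N\ot_\Lambda M\ot_\Gamma-$. So it splits, and $\Gamma$ is self-injective. By Theorem \ref{sms} and the first paragraph of its proof, there is a stable equivalence of Morita type $F':\stmod(B\ot C)\to\stmod\Lambda$, induced by a derived equivalence, such that $F'^{-1}F$ sends simple modules to simple modules. By Linckelmann's theorem (\cite[Theorem 2.1]{Li}, see also \cite[Lemma 3.1]{HX}), a stable equivalence of Morita type with this property is induced by a Morita equivalence. So $F$ lifts.

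In general, let $e\in A$ be an idempotent such that $\mathrm{add}\,Ae$ consists of the projective modules $P$ for which all $\nu^iP$, $i\geq0$, are projective. The algebra $eAe$, called the Frobenius part of $A$, is self-injective and has no semisimple blocks \cite[Section 2.3]{HX}. Since $\nu(P\ot C)\cong\nu P\ot C$, the corresponding idempotent of $\Lambda$ is $e\ot1$. Let $f$ be the one for $\Gamma$. Then $F$ induces a stable equivalence of Morita type between $f\Gamma f$ and $eAe\ot C$ (\cite{DM}, \cite[Section 3]{HX}). This lifts by the first case (trivially so if $e=0$).

By \cite[Theorem 1.3]{HX}, it follows that $F$ lifts, provided that $F$ and $F^{-1}$ exchange the simple modules annihilated by $f$ with the simple modules annihilated by $e\ot1$. This condition holds. Indeed, by \cite[Lemma 3.1(1),(2),(5)]{HX} the two tensor functors send these modules to simple modules and are adjoint on both sides. The adjunctions show that they commute with $\nu$ on projective modules, so they map $\mathrm{add}\,\Gamma f$ and $\mathrm{add}\,\Lambda(e\ot1)$ into each other. By adjunction again, they exchange the modules annihilated by the two idempotents.
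\end{proof}

\section{Cancellation and trivial extensions}

In this section, we prove Theorem \ref{answer}. We first have to cancel a tensor factor. The argument adapts Lov\'asz's method of counting homomorphisms \cite{Lo}.

\begin{Lem}\label{cancel}
Let $B$, $B'$ and $C\neq0$ be algebras. If $B\ot C$ and $B'\ot C$ are Morita equivalent, then so are $B$ and $B'$.
\end{Lem}

\begin{proof}
We may assume that the three algebras are basic. Then $B\ot C\cong B'\ot C$, and $C$ has a homomorphism to the ground field. We show that these two conditions imply $B\cong B'$.

Suppose first that the ground field is finite instead of algebraically closed. Let $h(B,R)$ be the number of homomorphisms from $B$ to an algebra $R$. Then
$$h(B\ot C,R)=\sum_{\gamma:C\to R}h(B,R^\gamma),$$
where $R^\gamma$ is the centralizer of $\gamma(C)$. At least one $\gamma$ has $R^\gamma=R$. Induction on $\dim R$ gives $h(B,R)=h(B',R)$ for all $R$. Sorting homomorphisms by their images, a second induction shows that the numbers of surjections $B\to R$ and $B'\to R$ agree. So $B$ maps onto $B'$, and the two algebras have the same dimension.

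Now return to $k$, and suppose that $B\not\cong B'$. The existence of an isomorphism is expressed by a finite system of polynomial equations. By the Nullstellensatz, $1$ is a combination of these polynomials. This identity, the three algebras, the homomorphism $C\to k$, and the isomorphism $B\ot C\cong B'\ot C$ with its inverse are all defined over a finitely generated subring of $k$. Reduction modulo a maximal ideal contradicts the case of a finite field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{answer}]
The condition in (1) is clearly sufficient, and the one in (2) is sufficient by \cite{Ri91}. We prove necessity.

(1) We begin as in \cite[Proposition 2.1]{LZZ}. A stable equivalence induces an equivalence of the stable categories modulo injective modules. By \cite[Corollary 3.2]{AR}, this equivalence matches the indecomposable projective modules which are neither simple nor injective. Neither $A\ot C$ nor $B\ot C$ has a simple projective module. So the endomorphism algebras modulo injectives $\overline{\End}(A\ot C)$ and $\overline{\End}(B\ot C)$ of the regular modules are Morita equivalent.

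Let $C\to I$ be an injective envelope. Since $A$ is self-injective, $A\ot C\to A\ot I$ is an embedding into an injective module. An endomorphism of $A\ot C$ factors through an injective module if and only if it extends to $A\ot I$. Hence
$$\overline{\End}(A\ot C)\cong A^{op}\ot\overline{\End}_C(C),$$
and similarly for $B$. As $C$ is not self-injective, $\overline{\End}_C(C)\ne0$, and Lemma \ref{cancel} applies.

(2) By Theorem \ref{main}, $B\ot C\cong B'\ot C$ for some $B'$ derived equivalent to $A$. By Lemma \ref{cancel}, $B$ is Morita equivalent to $B'$.
\end{proof}

The proof of necessity in (2) does not use that $A$ and $B$ are self-injective. For a symmetric algebra $A$, the trivial extension $T(A)$ is isomorphic to $A\ot k[x]/(x^2)$ (see \cite[Section 1]{LZZ}). So the question of \cite{KLZ} has the following answer in this case.

\begin{Cor}
Let $A$ and $B$ be symmetric algebras without semisimple blocks. Then $T(A)$ and $T(B)$ are stably equivalent of Morita type if and only if $A$ and $B$ are derived equivalent.
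\end{Cor}

\section{The nil-Coxeter algebra}

In this section, we prove Theorem \ref{counter}. Let $A$ be the path algebra of the quiver $1\rightleftarrows2$ modulo all paths of length two. It is self-injective, and each $e_jAe_i$ is one-dimensional. Let
$$C=k\langle a,b\rangle/(a^2,\ b^2,\ aba-bab)$$
be the nil-Coxeter algebra of the symmetric group $S_3$. It is a local algebra with basis $1,a,b,ab,ba,aba$. Its socle is spanned by $aba$, so it is self-injective.

Put $\Lambda=A\ot C$, and let $R\cong k[a]/(a^2)\times k[b]/(b^2)$ be the subalgebra with basis $e_1\ot1$, $e_1\ot a$, $e_2\ot1$, $e_2\ot b$. Define
$$M=\mathrm{Ker}(\Lambda\ot_R\Lambda\to\Lambda),\qquad\Theta=M\ot_\Lambda-,$$
where the map is multiplication. This is a variant of the stable twists of Dugas \cite{Du}, with the spherical object replaced by a periodic analogue of an exceptional cycle in the sense of \cite{BPP}.

\begin{Prop}
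$\Theta$ is a stable self-equivalence of Morita type of $\Lambda$.
\end{Prop}

\begin{proof}
We first decompose $\Lambda$ as an $R$-bimodule. The summand $e_1\Lambda e_1$ is $C$ with $a$ acting on both sides. It is the sum of $\langle1,a\rangle$ and the projective bimodule $\langle b,ab,ba,aba\rangle$. The summand $e_2\Lambda e_1$ is $C$ with $b$ acting on the left and $a$ on the right. It is the sum of the projective bimodule $\langle1,a,b,ba\rangle$ and of $\langle ab,aba\rangle$, where $b\cdot ab=ab\cdot a$. The other two summands are obtained by symmetry. Hence
\begin{equation}\label{bimodule}
\Lambda\cong R\oplus R_\sigma\oplus(\text{a projective bimodule}),
\end{equation}
where the automorphism $\sigma$ exchanges the two factors of $R$.

The multiplication map splits as a map of $\Lambda$-$R$-bimodules and as a map of $R$-$\Lambda$-bimodules. As such bimodules, respectively,
\begin{equation}\label{sides}
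M\cong\Lambda\ot_R(\Lambda/R)\qquad\text{and}\qquad M\cong(\Lambda/R)\ot_R\Lambda.
\end{equation}
In particular $M$ is projective on either side. So $\Theta$ is a triangle endofunctor of $\stmod\Lambda$ with a left and a right adjoint.

Let $k_1,k_2$ be the simple $R$-modules and put $Z_i=\Lambda\ot_Rk_i$. Thus $Z_1=Ae_1\ot C/Ca$ and $Z_2=Ae_2\ot C/Cb$. In the stable category $Z_i[1]\cong Z_i$. By adjunction and \eqref{bimodule}, $\sHom_\Lambda(Z_i,Z_j)$ is one-dimensional for all $i,j$. Let $\mathcal K$ be the class of $\Lambda$-modules which are projective over $R$. By adjunction, $X\in\mathcal K$ if and only if $\sHom(Z_1\oplus Z_2,X)=0$.

The right module $C/aC$ has basis $1,b,ba$. Its dual is generated by $(ba)^*$, which is annihilated by $b$, so it is isomorphic to $C/Cb$. The module coinduced from $k_1$ is therefore $(e_1A\ot C/aC)^*\cong Z_2$. Symmetrically, the module coinduced from $k_2$ is $Z_1$. So $X\in\mathcal K$ is also equivalent to $\sHom(X,Z_1\oplus Z_2)=0$. Consequently $\{Z_1,Z_2\}\cup\mathcal K$ is a spanning class: its left and right orthogonals are zero.

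The triangle $\Theta X\to\Lambda\ot_RX\to X\to\Theta X[1]$ shows that $\Theta\cong[-1]$ on $\mathcal K$. The first isomorphism in \eqref{sides} gives $\Theta Z_1\cong Z_2$ and $\Theta Z_2\cong Z_1$. A non-zero stable map $g:Z_i\to Z_j$ has non-zero restriction to $\stmod R$, by adjunction. By the second isomorphism in \eqref{sides}, the restriction of $\Theta g$ is the twist by $\sigma$ of that of $g$. So $\Theta g\ne0$. There are no stable maps between the $Z_i$ and $\mathcal K$, before or after applying $\Theta$. Thus $\Theta$ is bijective on morphisms between shifts of members of the spanning class. A triangle functor with both adjoints and with this property is fully faithful \cite[Theorem 2.3]{Bri}.

The essential image of $\Theta$ contains the spanning class, so the right adjoint of $\Theta$ annihilates no non-zero object. Hence $\Theta$ is an equivalence. Finally, a stable equivalence between self-injective algebras which is induced by an exact functor is of Morita type (\cite{Ri98}, \cite{DM}).
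\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $S$ be the simple $\Lambda$-module at the vertex $1$. If $\Theta$ lifted to a derived equivalence, then $\Theta S\cong Y\ot k$ for some $Y\in D^b(A)$, by Lemma \ref{derivedbrick}. The restriction of $\Theta S$ to $C$ would then be, up to free summands, a direct sum of modules $\Omega^n_Ck$. These are indecomposable of dimension $\pm1$ modulo $6$. However, $\Theta S$ is the kernel of $Z_1\to S$. Its restriction to $C$ has the direct summand $e_2Z_1\cong C/Ca$, which is indecomposable of dimension $3$.
\end{proof}

\begin{Rem}
In characteristic $2$, the algebra $A$ above is the restricted enveloping algebra $k\langle h,x\rangle/(h^2-h,\ x^2,\ hx-xh-x)$, which is a cocommutative Hopf algebra. Exchanging the roles of the two factors, we see that Theorem \ref{main} does not extend from unipotent group schemes to all finite group schemes.
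\end{Rem}

\begin{Rem}\label{open}
Neither factor in the example is symmetric. We have not decided whether stable equivalences of Morita type lift for all tensor products of two symmetric algebras without semisimple blocks, nor whether (CI) can be enlarged to all commutative local self-injective algebras $C\neq k$. Since $\Theta$ is a self-equivalence, the example also leaves open whether Theorem \ref{answer}(2) holds for every non-semisimple self-injective algebra $C$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{As} H. Asashiba, On a lift of an individual stable equivalence to a standard derived equivalence for representation-finite self-injective algebras. Algebr. Represent. Theory \textbf{6} (2003).

\bibitem{AR} M. Auslander and I. Reiten, Stable equivalence of Artin algebras. Lecture Notes in Math. \textbf{353}, Springer, 1973, 8--71.

\bibitem{AI} L. L. Avramov and S. B. Iyengar, Cohomology over complete intersections via exterior algebras. In: Triangulated categories, London Math. Soc. Lecture Note Ser. \textbf{375}, 2010.

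\bibitem{BZ} S. Bouc and A. Zimmermann, On a question of Rickard on tensor product of stably equivalent algebras. Exp. Math. \textbf{26} (2017); arXiv:1501.01461.

\bibitem{Bri} T. Bridgeland, Equivalences of triangulated categories and Fourier--Mukai transforms. Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem{BPP} N. Broomhead, D. Pauksztello and D. Ploog, Discrete derived categories I: homomorphisms, autoequivalences and t-structures. Math. Z. \textbf{285} (2017); arXiv:1312.5203.

\bibitem{Broue} M. Brou\'e, Equivalences of blocks of group algebras. In: Finite dimensional algebras and related topics, Kluwer, 1994, 1--26.

\bibitem{BH} W. Bruns and J. Herzog, Cohen--Macaulay rings. Cambridge University Press, 1993.

\bibitem{Bu} R.-O. Buchweitz, Maximal Cohen--Macaulay modules and Tate cohomology. Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem{Ca} J. F. Carlson, A characterization of endotrivial modules over $p$-groups. Manuscripta Math. \textbf{97} (1998), 303--307.

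\bibitem{CT} J. F. Carlson and J. Th\'evenaz, The classification of torsion endo-trivial modules. Ann. of Math. \textbf{162} (2005), 823--883.

\bibitem{Ch} L. G. Chouinard, Projectivity and relative projectivity over group rings. J. Pure Appl. Algebra \textbf{7} (1976), 287--302.

\bibitem{Dade} E. C. Dade, Endo-permutation modules over $p$-groups, II. Ann. of Math. \textbf{108} (1978), 317--346.

\bibitem{Du} A. Dugas, Stable auto-equivalences for local symmetric algebras. J. Algebra \textbf{449} (2016); arXiv:1404.0060.

\bibitem{DM} A. Dugas and R. Mart\'inez-Villa, A note on stable equivalences of Morita type. J. Pure Appl. Algebra \textbf{208} (2007), 421--433.

\bibitem{FP} E. M. Friedlander and J. Pevtsova, Representation-theoretic support spaces for finite group schemes. Amer. J. Math. \textbf{127} (2005), 379--420; erratum \textbf{128} (2006).

\bibitem{HX} W. Hu and C. C. Xi, Derived equivalences and stable equivalences of Morita type, II. Rev. Mat. Iberoam. \textbf{34} (2018). Numbering as in arXiv:1412.7301.

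\bibitem{KL} S. Koenig and Y. Liu, Simple-minded systems in stable module categories. Q. J. Math. \textbf{63} (2012); arXiv:1009.1427.

\bibitem{KLZ} S. Koenig, Y. Liu and G. Zhou, Transfer maps in Hochschild (co)homology and applications to stable and derived class invariants and the Auslander--Reiten conjecture. Trans. Amer. Math. Soc. \textbf{364} (2012), 195--232.

\bibitem{KY} S. Koenig and D. Yang, Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras. Doc. Math. \textbf{19} (2014), 403--438.

\bibitem{Li} M. Linckelmann, Stable equivalences of Morita type for self-injective algebras and $p$-groups. Math. Z. \textbf{223} (1996), 87--100.

\bibitem{LP} J. Liu and J. Pollitz, Duality and symmetry of complexity over complete intersections via exterior homology. Proc. Amer. Math. Soc. \textbf{149} (2021).

\bibitem{LZZ} Y. Liu, G. Zhou and A. Zimmermann, Two questions on stable equivalences of Morita type. arXiv:1409.1821. Published as: Stable equivalences of Morita type do not preserve tensor products and trivial extensions of algebras. Proc. Amer. Math. Soc. \textbf{145} (2017), 1881--1890.

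\bibitem{Lo} L. Lov\'asz, Operations with structures. Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem{Ri89} J. Rickard, Derived categories and stable equivalence. J. Pure Appl. Algebra \textbf{61} (1989).

\bibitem{Ri91} J. Rickard, Derived equivalences as derived functors. J. London Math. Soc. \textbf{43} (1991), 37--48.

\bibitem{Ri98} J. Rickard, Some recent advances in modular representation theory. In: Algebras and modules I, CMS Conf. Proc. \textbf{23}, 1998, 157--178.

\bibitem{RR} J. Rickard and R. Rouquier, Stable categories and reconstruction. J. Algebra \textbf{475} (2017); arXiv:1008.1976.

\bibitem{Ro} R. Rouquier, Automorphismes, graduations et cat\'egories triangul\'ees. J. Inst. Math. Jussieu \textbf{10} (2011); arXiv:1008.1971.

\bibitem{Wa} W. C. Waterhouse, Introduction to affine group schemes. Grad. Texts in Math. \textbf{66}, Springer, 1979.

\end{thebibliography}

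\end{document}
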